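\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\textbf{Chemotaxis-Navier-Stokes flows with weak nonlinear diffusion:\\ global existence and Hele-Shaw limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemotaxis-Navier-Stokes system in $\R^d$ with porous medium diffusion $\Delta n^m$, a bounded and possibly matrix-valued sensitivity, and a general nonnegative consumption rate. First, we construct global weak solutions for large data whenever $m>\max\{1,\frac43-\frac1d\}$. This is the whole range $m>1$ in dimensions two and three, and it contains $m\ge\frac43$ in every dimension. The solutions have integrable fluxes, conserve mass, and have velocity in the Leray class. He, Shou and Wu required $m\ge3$, and the best three-dimensional condition known to us for a general sensitivity was $m>\frac{10}9$. Second, we justify the Hele-Shaw limit $m\to\infty$ for initial densities that merely converge in $L^1$. The cell pressure converges strongly in $L^2H^1$ for positive times, and the limit density starts from the mesa projection of the initial density.
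\end{abstract}

\noindent\textbf{Keywords.} Chemotaxis-Navier-Stokes system; Porous medium diffusion; Weak solutions; Hele-Shaw limit.\\
2020 \textbf{MSC.} 35D30; 35K65; 35Q92; 76D27; 92C17.

\section{Introduction}

Aerobic bacteria suspended in water swim towards oxygen and consume it. Being heavier than the water, they also set it in motion, and the flow in turn carries both cells and oxygen. With nonlinear cell diffusion and a general sensitivity, the model of Tuval et al.\ \cite{T} for this interaction reads, in $\R^d$ with $d\ge2$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n^m-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\\
&\partial_tc+u\cdot\nabla c=\Delta c-nf(c),\\
&\partial_tu+(u\cdot\nabla)u+\nabla\Pi=\Delta u-n\nabla\phi,\qquad \nabla\cdot u=0,\\
&(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the fluid velocity $u$ and the fluid pressure $\Pi$. The sensitivity $S$ is a $d\times d$ matrix, $f$ is the consumption rate and $\phi$ is a potential. For $m>1$ the cell pressure is
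\[
P:=\frac m{m-1}n^{m-1}.
\]

He, Shou and Wu \cite{HSW} treated \eqref{sys} with $S=\chi(c)I$ and no relation between $\chi$ and $f$. They constructed global weak solutions for $m\ge3$ in every dimension and identified the limit $m\to\infty$ as a Hele-Shaw problem. Our aim is to lower the exponent $3$ to $\max\{1,\frac43-\frac1d\}$ (Theorem \ref{thm1}), and to prove the Hele-Shaw limit for general integrable data with strong convergence of the pressure (Theorem \ref{thm2}).

\medskip\noindent\textbf{Earlier work: Linear diffusion.}
For $m=1$, the large-data theory of Liu and Lorz \cite{LL} and Winkler \cite{W16} rests on an entropy that couples $n\log n$ with a weighted norm of $\nabla c$. This entropy requires a scalar sensitivity and structural conditions, such as concavity of $f/\chi$. Ahn, Kang and Lee \cite{AKL} recently removed the structural conditions in two dimensions.

\medskip\noindent\textbf{Earlier work: Nonlinear diffusion.}
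Porous medium diffusion was brought into the model by Di Francesco, Lorz and Markowich \cite{DLM}. Under the structural conditions, Zhang and Li \cite{ZL} obtained three-dimensional weak solutions even for some $m<1$. Chung and Kang \cite{CK} relaxed these conditions for scalar sensitivities in $\R^3$, with a range of $m$ that depends on the assumptions made on $\chi$ and $f$.

For matrix-valued $S$ the entropy is lost. Ishida \cite{I} nevertheless covered all $m>1$ in planar domains. In three dimensions, Winkler \cite{W22} handled an arbitrarily weak enhancement of diffusion when the fluid obeys the Stokes equations. For the full Navier-Stokes coupling, the best result we know is that of Zheng, Li, Zou, Zhang and Yan \cite{Z}: weak solutions exist in bounded convex domains of $\R^3$ if $f(c)=c$ and $m>\frac{10}9$. For $d\ge4$ we know of no large-data existence result for \eqref{sys} with general coefficients other than \cite{HSW}.

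\medskip\noindent\textbf{Earlier work: Hele-Shaw limit.}
The limit $m\to\infty$ was studied for tumor growth in \cite{PQV} and for aggregation in \cite{CKY}. For the porous medium equation alone, initial data above the level $1$ collapse instantly onto a mesa \cite{BBH,GQ}. For \eqref{sys}, this is excluded in \cite{HSW} by a uniform bound on $\int n_{m,0}^{m+1}$, and the pressure is shown to converge weakly. Strong convergence of $\nabla n_m^m$ is obtained there under additional integrability and moment conditions.

\medskip\noindent\textbf{Our contributions.}
\begin{itemize}
\item We replace the entropy by a decay estimate for $e(N)$, the integral of the oxygen dissipation over $\{n>N\}$. Let $\zeta$ be a smoothed indicator function of this set and let $\kappa=N^{m-1}$. Up to the initial data, the cell equation gives $\kappa^2\iint|\nabla\zeta|^2\lesssim e(N/2)$. Testing the oxygen equation with $\zeta^2$ then gives only the useless bound $e(N)\lesssim e(N/2)$. We test instead with the squares of the dyadic pieces of $\zeta$. On a single scale no derivative has to be moved onto $c$, and this gains a factor $\kappa^{-1}$. Only $O(\log N)$ scales matter, so the gain survives for every $m>1$. The flow enters only through a commutator controlled by $\iint|\nabla u|^2$.
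\item In the Hele-Shaw limit we need neither moments nor bounds on powers of the initial density. We obtain strong convergence of $P_m$ and identify the initial layer.
\end{itemize}
Several tools are borrowed. Estimates on strips $\{N/2<n<N\}$ go back to Boccardo and Gallou\"et \cite{BG}, and the commutator to DiPerna and Lions \cite{DL}. Lemma \ref{weight} is a parabolic form of the classical fact that a measure with bounded potential is form bounded. The pressure inequality and the $H^2$ estimate of $c$ in Section \ref{sec4} come from \cite{HSW}. So does the derivation of the complementarity relation, which builds on an argument of David \cite{D}.

\medskip\noindent\textbf{Organization.}
Section \ref{sec2} states the results. Sections \ref{sec3} and \ref{sec4} prove Theorems \ref{thm1} and \ref{thm2}. Appendix \ref{appA} constructs the approximate solutions, and Appendix \ref{appB} lists the auxiliary results.

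\section{Main results}\label{sec2}

We write $Q_T=(0,T)\times\R^d$. The symbols $\iint$ and $\|\cdot\|_s$ refer to $Q_T$, while $\int$ and $\|\cdot\|_{L^s}$ refer to $\R^d$. We abbreviate $L^a(0,T;X(\R^d))$ to $L^aX$. The notion of solution is the usual one, as in \cite{HSW}.

\begin{defn}[Weak solution]\label{def}
A triple $(n,c,u)$ with $n\ge0$, $0\le c\le c_B$ and $\nabla\cdot u=0$ is a global weak solution of \eqref{sys} if $n^m$, $n|u|$, $|\nabla c|$, $n|\nabla c|$ and $|u|^2$ belong to $L^1_\loc([0,\infty)\times\R^d)$ and
\begin{align*}
&\iint\big(n\partial_t\varphi+nu\cdot\nabla\varphi+n^m\Delta\varphi+nS(x,n,c)\nabla c\cdot\nabla\varphi\big)+\int n_0\varphi(0)=0,\\
&\iint\big(c\partial_t\varphi+cu\cdot\nabla\varphi+c\Delta\varphi-nf(c)\varphi\big)+\int c_0\varphi(0)=0,\\
&\iint\big(u\cdot\partial_t\Psi+u\otimes u:\nabla\Psi+u\cdot\Delta\Psi-n\nabla\phi\cdot\Psi\big)+\int u_0\cdot\Psi(0)=0
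\end{align*}
for all $T>0$, all $\varphi\in C_c^\infty([0,T)\times\R^d)$ and all solenoidal $\Psi\in C_c^\infty([0,T)\times\R^d;\R^d)$.
\end{defn}

\paragraph{Assumptions.} For some $c_B>0$, the coefficients satisfy
\begin{equation}\label{H1}\tag{H$_1$}
\begin{gathered}
S:\R^d\times[0,\infty)\times[0,c_B]\to\R^{d\times d}\ \text{ is continuous},\qquad S_0:=\sup|S|<\infty,\\
f\in W^{1,\infty}(0,c_B),\qquad f\ge0,\qquad f(0)=0,\qquad \nabla\phi\in L^\infty(\R^d).
\end{gathered}
\end{equation}
For some $q\in[1,\infty)$, the data satisfy
\begin{equation}\label{H2}\tag{H$_2$}
0\le n_0\in L^1\cap L^q,\qquad c_0\in L^1\cap H^1,\qquad 0\le c_0\le c_B,\qquad u_0\in L^2,\qquad\nabla\cdot u_0=0.
\end{equation}

\begin{theorem}[Global existence]\label{thm1}
Let $d\ge2$ and
\begin{equation}\label{range}
m>\max\Big\{1,\ \frac43-\frac1d\Big\}.
\end{equation}
Assume \eqref{H1}, and \eqref{H2} with $q>3-m-\frac4d$. Then \eqref{sys} has a global weak solution such that $\int n(t)=\int n_0$ for a.e.\ $t$ and, for all $T>0$,
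\begin{gather*}
n^m,\ n|u|,\ n|\nabla c|\in L^1(Q_T),\qquad c\in L^\infty L^1\cap L^2H^1,\qquad u\in L^\infty L^2\cap L^2H^1,\\
n\in L^s(Q_T)\quad\text{for}\quad 1\le s<s_*:=\min\Big\{6(m-1)+\frac4d,\ m+q-1+\frac2d\Big\}.
\end{gather*}
If $m\ge3$, then also $c\in L^\infty H^1\cap L^2H^2$. If moreover $n_0\in L^{m-1}$, then, with $C$ independent of $m$,
\begin{equation}\label{Pbound}
\frac1m\|P\|_{L^\infty L^1}+\|\nabla P\|_2^2\le C\Big(1+\frac1m\int n_0^{m-1}\Big).
\end{equation}
\end{theorem}

\begin{remark}
One may take $q=1$ if $d\le4$ or $m\ge2$, and $q=\frac53$ in all cases. In particular, for $d=2,3$ the theorem applies to every $m>1$ and every nonnegative $n_0\in L^1$. The condition $f(0)=0$ is not listed in \cite{HSW}, but it is needed there too: if $f(0)>0$, $c_0=0$ and $n_0\ne0$, then $c$ cannot remain nonnegative.
\end{remark}

\begin{remark}
For $d\ge4$ the range $1<m\le\frac43-\frac1d$ is not covered, and we do not claim that \eqref{range} is optimal there. The restriction arises in Lemma \ref{bounds}, where $n$ is paired with a velocity known only to lie in the energy class.
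\end{remark}

We turn to the limit $m\to\infty$ and index data and solutions by $m$. The expected limit system is
\begin{equation}\label{HS}
\left\{\begin{aligned}
&\partial_tn_\infty+u_\infty\cdot\nabla n_\infty=\Delta P_\infty-\nabla\cdot\big(n_\infty S(x,c_\infty)\nabla c_\infty\big),\\
&\partial_tc_\infty+u_\infty\cdot\nabla c_\infty=\Delta c_\infty-n_\infty f(c_\infty),\\
&\partial_tu_\infty+(u_\infty\cdot\nabla)u_\infty+\nabla\Pi_\infty=\Delta u_\infty-n_\infty\nabla\phi,\qquad\nabla\cdot u_\infty=0,
\end{aligned}\right.
\end{equation}
together with the graph and complementarity relations
\begin{gather}
0\le n_\infty\le1,\qquad P_\infty\ge0,\qquad(1-n_\infty)P_\infty=0,\qquad(1-n_\infty)\nabla P_\infty=0,\label{graph}\\
P_\infty\big(\Delta P_\infty-\nabla\cdot(S(x,c_\infty)\nabla c_\infty)\big)=0.\label{comp}
\end{gather}
The \emph{mesa projection} of $0\le n_0\in L^1$ is $\mathcal Mn_0:=n_0+\Delta w$, where $w$ solves the obstacle problem
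\[
0\le w\in L^1,\qquad\Delta w\in L^1,\qquad 0\le n_0+\Delta w\le1,\qquad w\,(1-n_0-\Delta w)=0;
\]
see \cite{BBH}. If $n_0\le1$, then $\mathcal Mn_0=n_0$. We assume that the data satisfy \eqref{H2} with $q=1$ and a common $c_B$, and that
\begin{equation}\label{H3}\tag{H$_3$}
\sup_m\|c_{m,0}\|_{L^1\cap H^1}<\infty,\qquad (n_{m,0},c_{m,0},u_{m,0})\to(n_0,c_0,u_0)\ \text{ in }L^1\times L^2\times L^2.
\end{equation}

\begin{theorem}[Hele-Shaw limit]\label{thm2}
Assume \eqref{H1} with $S=S(x,c)$, and \eqref{H3}. Let $(n_m,c_m,u_m)$ be the solutions constructed in the proof of Theorem \ref{thm1}. Every sequence $m\to\infty$ has a subsequence along which, for all $0<\tau<T$ and $1<s<\infty$,
\begin{gather*}
n_m\rightharpoonup n_\infty\ \text{ in }L^s(Q_T),\qquad c_m\to c_\infty\ \text{ in }L^2H^1,\qquad u_m\to u_\infty\ \text{ in }L^2L^2_\loc,\\
P_m\to P_\infty\ \text{ strongly in }L^2(\tau,T;H^1(\R^d)).
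\end{gather*}
The limit satisfies $P_\infty\in L^\infty H^1$ and is a weak solution of \eqref{HS} with initial data $(\mathcal Mn_0,c_0,u_0)$. The relations \eqref{graph} hold a.e., and \eqref{comp} holds in the sense of distributions. One may take $\tau=0$ if in addition
\begin{equation}\label{H4}\tag{H$_4$}
\frac1m\int n_{m,0}^{m-1}\to0 .
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.2]{HSW} imply \eqref{H3} and \eqref{H4}. In that setting the pressure therefore converges strongly in $L^2(0,T;H^1)$ with no further assumption. We do not address uniqueness of the limit.
\end{remark}

\section{Global existence}\label{sec3}

Fix an even function $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and put $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ and $J_\ell w=\rho_\ell*w$. For $0<\ep<1$ let
\[
a(s)=\ep+ms^{m-1},\qquad h(s)=\min\{s_+,(2/\ep-s)_+\},\qquad v=J_\ep u,\qquad D=\partial_t+v\cdot\nabla .
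\]
We approximate \eqref{sys} by
\begin{equation}\label{app}
\left\{\begin{aligned}
&Dn=\nabla\cdot\F,&&\F:=a(n)\nabla n-h(n)S(x,n,c)\nabla c,\\
&Dc=\Delta c-g,&&g:=h(n)f(c),\\
&Du+\nabla\Pi=\Delta u-h(n)\nabla\phi,&&\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
with initial data $(\min\{n_0,1/\ep\},c_0,u_0)$. The following statement is proved in Appendix \ref{appA}.

\begin{prop}\label{propapp}
For $T=1/\ep$, problem \eqref{app} has a solution with $n,c,u\in\mathcal W:=L^2H^1\cap H^1(0,T;H^{-1})$. It satisfies $0\le n\le2/\ep$, $0\le c\le c_B$ and
\begin{equation}\label{basic}
\|n(t)\|_{L^1}\le\|n_0\|_{L^1},\qquad\|c(t)\|_{L^1}+\int_0^t\|g\|_{L^1}\le\|c_0\|_{L^1},\qquad\|\nabla c\|_2\le\|c_0\|_{L^2}.
\end{equation}
\end{prop}

The chain rule is valid in $\mathcal W$. Hence, for convex $\Phi\in W^{2,\infty}_\loc([0,\infty))$ with $\Phi(0)=\Phi'(0)=0$,
\begin{equation}\label{chain}
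\frac d{dt}\int\Phi(n)=-\int\Phi''(n)\nabla n\cdot\F .
\end{equation}
By Young's inequality, for $T\le1/\ep$,
\begin{equation}\label{young}
\int\Phi(n(T))+\frac12\iint\Phi''(n)a(n)|\nabla n|^2\le\int\Phi(n_0)+\frac{S_0^2}2\iint\Phi''(n)\frac{n^2}{a(n)}|\nabla c|^2 .
\end{equation}

\subsection{Uniform estimates}

Fix $T>0$, let $\ep<1/T$, and set $U:=\|\nabla u\|_2$. Constants may depend on $d,m,q,T$, the coefficients, the data and the chosen exponents. They never depend on $\ep$, on $U$, or on the levels $N$ and $K$ below. Define
\[
\mu:=|\nabla c|^2+(1+c)g,\qquad e(N):=\iint_{\{n>N\}}\mu,\qquad E(N):=e(N/2)+N^{m-1-q}.
\]
The function $e$ is nonincreasing, and $e\le C$ by \eqref{basic}. Choose a smooth function $\theta$ that vanishes on $[0,\frac12]$, increases strictly on $[\frac12,1]$ and equals $1$ on $[1,\infty)$. Put $\zeta_N:=\theta(n/N)$.

We begin with what the cell equation says about $\zeta_N$.

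\begin{lemma}\label{level}
Let $N\ge1$, and write $\kappa=N^{m-1}$, $\zeta=\zeta_N$ and $E=E(N)$. Then $D\zeta=\nabla\cdot F+G$, where
\[
\|\nabla\zeta\|_2+N^{1/d}\|\zeta\|_2\le C\kappa^{-1}E^{1/2},\qquad\|F\|_2\le CE^{1/2},\qquad\|G\|_1+\|\zeta(0)\|_{L^2}^2\le C\kappa^{-1}E .
\]
For $0<N<1$ the same bounds hold with constants depending on $N$.
\end{lemma}

\begin{proof}
On $\Omega=\{N/2<n<N\}$ we have $C^{-1}\kappa\le a(n)\le C\kappa$. Take $\Phi''=N^{-2}\one_{(N/2,N)}$, so that $\Phi(s)\le N^{-1}s\one_{\{s>N/2\}}\le CN^{-q}s^q$. Then \eqref{young} gives
\[
X:=N^{-2}\iint_\Omega|\nabla n|^2\le C\big(\kappa^{-1}N^{-q}+\kappa^{-2}e(N/2)\big)=C\kappa^{-2}E .
\]
Consequently $N^{-2}\iint_\Omega|\F|^2\le C(\kappa^2X+e(N/2))\le CE$. By the chain rule,
\[
F=N^{-1}\theta'(n/N)\F,\qquad G=-N^{-2}\theta''(n/N)\nabla n\cdot\F .
\]
Since $\nabla\zeta$, $F$ and $G$ vanish outside $\Omega$, their bounds follow. Next, $|\{n(t)>N/2\}|\le C/N$ by \eqref{basic}, so \eqref{FK} gives $\|\zeta\|_2\le CN^{-1/d}\|\nabla\zeta\|_2$. Finally, $\|\zeta(0)\|_{L^2}^2\le|\{n_0>N/2\}|\le CN^{-q}\le C\kappa^{-1}E$. For fixed $N<1$ the proof is the same.
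\end{proof}

The next two lemmas use only the oxygen equation.

\begin{lemma}\label{weight}
If $V\in W^{1,1}(0,T;H^k(\R^d))$ for every $k$, then
\[
\iint V^2\mu\le C\Big(\|V(0)\|_{L^2}^2+\iint\big(|V||DV|+|V||\Delta V|+|\nabla V|^2\big)\Big).
\]
\end{lemma}

\begin{proof}
The function $\psi=c+c^2/2$ is bounded and nonnegative, and $D\psi=\Delta\psi-\mu$. Testing with $V^2$ and using $\nabla\cdot v=0$, we obtain
\[
\iint V^2\mu=\int\psi(0)V(0)^2-\int\psi(T)V(T)^2+2\iint\psi\,\big(VDV+V\Delta V+|\nabla V|^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{tail}
There is a constant $C_1$ such that, for all $K\ge1$,
\[
\iint(\mu-C_1K^2)_+\le C\big((1+U)K^{-1/2}+e(K)\big).
\]
\end{lemma}

\begin{proof}
Let $\ell=1/K$ and $w=c-J_\ell c$. Then $|w|\le c_B$. Moreover $\|w\|_2+\|w(0)\|_{L^2}\le C\ell$, by \eqref{basic} and because $c_0\in H^1$. With the commutator $R_\ell$ of Lemma \ref{commutator},
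\[
Dw=\Delta w-(g-J_\ell g)-R_\ell[c].
\]
Testing with $w$ yields
\[
\|\nabla w\|_2^2\le C\ell^2+\iint g\,|w-J_\ell w|+c_B\|R_\ell[c]\|_1 .
\]
The last term is at most $C\ell U$. On $\{n\le K\}$ we have $g\le CK$, so $\|g\one_{\{n\le K\}}\|_2\le CK^{1/2}$ by \eqref{basic}. This set therefore contributes at most $CK^{1/2}\ell$ to the integral. The set $\{n>K\}$ contributes at most $2c_Be(K)$. Hence
\[
\|\nabla w\|_2^2\le C\big((1+U)K^{-1/2}+e(K)\big).
\]
Since $|\nabla J_\ell c|\le CK$, we also have $\mu\le C_1K^2+2|\nabla w|^2+\mu\one_{\{n>K\}}$, and the claim follows.
\end{proof}

We come to the main estimate. It holds for every $m>1$ in every dimension. Set
\[
p_*:=4(m-1)+\frac2d,\qquad\bar p:=\min\{p_*,\ q+1-m\}.
\]

\begin{prop}\label{decay}
For every $p<\bar p$ there is $\vartheta\in[0,1)$ such that
\[
E(N)\le C(1+U)^{2\vartheta}N^{-p}\qquad\text{for all }N\ge1 .
\]
\end{prop}

\begin{proof}
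We have $N^{m-1-q}\le N^{-p}$ and $e\le C$. Thus the claim holds with $\vartheta=0$ if $p\le0$. If $p>0$, fix $p'\in(p,\bar p)$. It suffices to show that
\begin{equation}\label{Y}
Y:=\sup_{N\ge1/2}N^{p'}e(N)\le C(1+U)^2,
\end{equation}
because interpolation with $e\le C$ then gives the claim with $\vartheta=p/p'$. Note that $Y$ is finite, since $n\le2/\ep$.

\emph{Step 1. Decomposition.} Choose $\delta\in(0,m-1]$ with $p'+3\delta<p_*$. Let $N\ge2$, and keep the notation of Lemma \ref{level}. In particular $\kappa^{-1}\le N^{-\delta}$. Put
\[
\ell_j=2^{-j}N^{\delta-1/d}\kappa^{-1},\qquad K=N^{\max\{2,\,2p_*\}},\qquad j_*=\lceil\log_2K\rceil .
\]
Then $\ell_0\le1$, $\ell_{j_*}\le1/K$ and $j_*+2\le C\log N$. We write
\[
\zeta=\sum_{j=0}^{j_*}V_j+W,\qquad V_0=J_{\ell_0}\zeta,\qquad V_j=J_{\ell_j}\zeta-J_{\ell_{j-1}}\zeta\quad(j\ge1),\qquad W=\zeta-J_{\ell_{j_*}}\zeta .
\]
All these pieces are bounded by $1$ in absolute value. Since $\partial_t\zeta=\nabla\cdot(F-v\zeta)+G$, each $V_j$ is admissible in Lemma \ref{weight}.

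\emph{Step 2. One scale.} By Lemma \ref{level},
\begin{equation}\label{Vj}
\|V_j\|_2\le C\ell_jN^{-\delta}E^{1/2},\qquad\|\nabla V_j\|_2^2+\|V_j(0)\|_{L^2}^2\le CN^{-\delta}E .
\end{equation}
For $j=0$ the first bound follows from $\|V_0\|_2\le\|\zeta\|_2$ and the choice of $\ell_0$. For $j\ge1$ it follows from $\|V_j\|_2\le3\ell_j\|\nabla\zeta\|_2$. Next,
\[
DJ_\ell\zeta=\nabla\cdot J_\ell F+\big(J_\ell G+R_\ell[\zeta]\big).
\]
Accordingly $DV_j=A_j+A_j'$, where, by Lemmas \ref{level} and \ref{commutator},
\[
\|A_j\|_2+\|\Delta V_j\|_2\le C\ell_j^{-1}E^{1/2},\qquad\|A_j'\|_1\le C\big(\kappa^{-1}E+\ell_0U\kappa^{-1}E^{1/2}\big).
\]
We apply Lemma \ref{weight}, using \eqref{Vj} against $A_j$ and $\Delta V_j$, and $|V_j|\le1$ against $A_j'$. This gives
\begin{equation}\label{one}
\iint V_j^2\mu\le C\big(N^{-\delta}E+\ell_0U\kappa^{-1}E^{1/2}\big)\le C\big(N^{-\delta}E+U^2N^{3\delta-p_*}\big).
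\end{equation}
The last step uses Young's inequality and $N^\delta\ell_0^2\kappa^{-2}=N^{3\delta-p_*}$.

\emph{Step 3. The remainder.} We have $\|W\|_2\le K^{-1}\|\nabla\zeta\|_2$, $K^{-1/2}\le N^{-p_*}$ and $K\ge N^2$. Hence Lemma \ref{tail} gives
\begin{equation}\label{rem}
\iint W^2\mu\le C_1K^2\|W\|_2^2+\iint(\mu-C_1K^2)_+\le C\big(N^{-\delta}E+(1+U)N^{-p_*}+e(N^2)\big).
\end{equation}

\emph{Step 4. Absorption.} Since $\zeta=1$ on $\{n>N\}$, the Cauchy-Schwarz inequality, \eqref{one} and \eqref{rem} yield
\[
e(N)\le(j_*+2)\iint\Big(\sum_{j}V_j^2+W^2\Big)\mu\le C(\log N)^2\big(N^{-\delta}E(N)+(1+U)^2N^{3\delta-p_*}+e(N^2)\big).
\]
Multiply by $N^{p'}$. We have $N^{p'}E(N)\le2^{p'}Y+1$ and $N^{p'}e(N^2)\le N^{-p'}Y$. Together with $p'+3\delta<p_*$, this gives
\[
N^{p'}e(N)\le C_2(\log N)^2(N^{-\delta}+N^{-p'})\,Y+C(1+U)^2\qquad(N\ge2).
\]
Choose $N_1\ge2$, depending only on $C_2,\delta,p'$, such that the coefficient of $Y$ is at most $\frac12$ for $N\ge N_1$. For $N\le N_1$ we have $N^{p'}e(N)\le C$. Thus $Y\le\frac12Y+C(1+U)^2$, which proves \eqref{Y}.
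\end{proof}

It remains to close the estimate for the fluid. The upper term in the maximum in \eqref{range} is used only here.

\begin{lemma}\label{bounds}
Under the assumptions of Theorem \ref{thm1} there are $r\in(\frac{2d}{d+2},2)$ and $\sigma>1$ such that, for every $1\le s<s_*$,
\[
\|u\|_{L^\infty L^2}+\|\nabla u\|_2+\|n\|_{L^2L^r}+\|n\nabla c\|_1+\|n\nabla c\|_\sigma+\|n\|_s\le C .
\]
Moreover, $s_*>m$.
\end{lemma}

\begin{proof}
Let $p_0=4-2m-\frac4d$ and $p_1=2-m-\frac1d$. We check that $\bar p>\max\{p_0,p_1\}$.
\begin{itemize}
\item The inequality $p_*>p_0$ is equivalent to $3(m-1)>1-\frac3d$, that is, to $m>\frac43-\frac1d$.
\item The inequality $p_*>p_1$ is equivalent to $5(m-1)>1-\frac3d$, which then follows from $m>1$.
\item The inequality $q+1-m>p_0$ is the assumption on $q$, and $q+1-m>p_1$ holds because $q\ge1$.
\end{itemize}
Fix $p\in(\max\{p_0,p_1\},\bar p)$. Below, $N$ runs over $1,2,4,\dots$. Lemma \ref{level} and Proposition \ref{decay} give
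\begin{equation}\label{zeta}
\|\zeta_N\|_2\le C(1+U)^\vartheta N^{-1/d-(m-1)-p/2}.
\end{equation}
We have $n\le\min\{n,1\}+\sum_N2N\zeta_N$, and the support of $\zeta_N(t)$ has measure at most $C/N$. By H\"older's inequality, for $1\le r\le2$,
\[
\|n\|_{L^2L^r}\le C+C(1+U)^\vartheta\sum_NN^{\frac52-m-\frac1r-\frac1d-\frac p2}.
\]
At $r=\frac{2d}{d+2}$ the exponent equals $\frac12(p_0-p)<0$. We fix a slightly larger $r$ for which it is still negative. Then $H^1\subset L^{r'}$, where $r'$ is the conjugate exponent. Let $Z=1+\|u\|_{L^\infty L^2}+U$. The energy identity for $u$ gives
\[
Z^2\le C+C\iint n|u|\le C+C\|n\|_{L^2L^r}\|u\|_{L^2H^1}\le CZ^{1+\vartheta}.
\]
Since $\vartheta<1$, we conclude that $Z\le C$, and hence $\|n\|_{L^2L^r}\le C$.

Now \eqref{zeta} gives $|\{n\ge N\}|\le CN^{-2/d-2(m-1)-p}$, where the measure is taken in $Q_T$. Here $p$ can be arbitrarily close to $\bar p$, and $s_*=\frac2d+2(m-1)+\bar p$. This bounds $\|n\|_s$ for $1\le s<s_*$. Also $s_*>\frac2d+2(m-1)+p_1>m$.

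Finally, for $1\le\sigma<2$,
\[
\iint_{\{N\le n<2N\}}|n\nabla c|^\sigma\le(2N)^\sigma|\{n\ge N\}|^{1-\sigma/2}E(N)^{\sigma/2}\le CN^{\gamma(\sigma)},
\]
where $\gamma$ is affine and $\gamma(1)=p_1-p<0$. The sum over $N$ therefore converges for $\sigma=1$ and for some $\sigma>1$. On $\{n<1\}$ the required bounds follow from \eqref{basic} and H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We restore the index $\ep$ and let $\ep\to0$, passing to diagonal subsequences without comment. Fix $k>\frac d2+2$.

\emph{Compactness.} By \eqref{basic} and Lemma \ref{bounds}, $c_\ep$ and $u_\ep$ are bounded in $L^2H^1$. By the equations, with the Leray projection applied to the third one, their time derivatives are bounded in $L^1H^{-k}$. Lemma \ref{level} gives the same two bounds for $\theta(n_\ep/2^i)$, for each $i\in\mathbb Z$. By Lemma \ref{ALS}, all these functions converge in $L^2L^2_\loc$ and a.e.\ in $Q_T$, for every $T$.

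The map $s\mapsto(\theta(s/2^i))_{i\in\mathbb Z}$ is continuous and injective on the compact set $[0,\infty]$. Hence $n_\ep$ converges a.e., and its limit $n$ is finite by Fatou's lemma. Denote the limits of $c_\ep$ and $u_\ep$ by $c$ and $u$.

\emph{Passage to the limit.} Since $s_*>m$, Vitali's theorem gives, in $L^1L^1_\loc$,
\[
n_\ep\to n,\qquad h(n_\ep)\to n,\qquad g_\ep\to nf(c),\qquad\ep n_\ep+n_\ep^m\to n^m .
\]
Next, $v_\ep=J_\ep u_\ep$ converges to $u$ in $L^2L^2_\loc$ and is bounded in $L^2H^1$. Since $r'$ is below the Sobolev exponent, $v_\ep\to u$ in $L^2L^{r'}_\loc$. Also $n_\ep\rightharpoonup n$ in $L^2L^r$. We can therefore pass to the limit in $n_\ep v_\ep$, $c_\ep v_\ep$ and $v_\ep\otimes u_\ep$. Lemmas \ref{bounds} and \ref{product} give
\[
h(n_\ep)S(x,n_\ep,c_\ep)\nabla c_\ep\rightharpoonup nS(x,n,c)\nabla c,\qquad n_\ep\nabla c_\ep\rightharpoonup n\nabla c\qquad\text{in }L^\sigma(Q_T).
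\]
Thus $(n,c,u)$ satisfies Definition \ref{def}, and it inherits the bounds of \eqref{basic} and Lemma \ref{bounds}. In particular $n^m$, $n|u|$ and $n|\nabla c|$ belong to $L^1(Q_T)$. Testing the cell equation with spatial cutoffs that increase to $1$ gives conservation of mass. The additional assertions for $m\ge3$ follow from Lemma \ref{uni} below by lower semicontinuity. \qed

\section{Hele-Shaw limit}\label{sec4}

In this section, constants depend on $d$, $T$, the coefficients, $\|n_{m,0}\|_{L^1}$, $\|c_{m,0}\|_{L^1\cap H^1}$ and $\|u_{m,0}\|_{L^2}$. They do not depend on $m$ or $\ep$.

\subsection{Uniform estimates}

Let $(n,c,u)$ solve \eqref{app} with the data indexed by $m$. Put
\[
B=\frac{h(n)}nS\nabla c,
\]
where $h(n)/n:=1$ if $n=0$. In the next lemma $S$ may still depend on $n$.

\begin{lemma}\label{uni}
For $m\ge3$ and $R\ge1$,
\begin{gather}
\|(n-1)_+\|_2^2\le C/m,\qquad\iint n^{m-1}\le Cm,\qquad\|n\|_s\le C\quad(1\le s\le m-1),\label{u1}\\
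\|u\|_{L^\infty L^2\cap L^2H^1}+\|c\|_{L^\infty H^1\cap L^2H^2}\le C,\label{u2}\\
\iint_{\{|x|>2R\}}(c^2+|\nabla c|^2)\le C\int_{\{|x|>R\}}c_{m,0}^2+\frac CR,\label{u3}\\
\frac1{m-2}\frac d{dt}\int P+\int|\nabla P|^2\le\int B\cdot\nabla P,\qquad\|P\|_{L^1\cap L^2}\le C(1+\|\nabla P\|_{L^2}).\label{u4}
\end{gather}
In particular, \eqref{Pbound} holds.
\end{lemma}

\begin{proof}
Take $\Phi''(s)=s^{-2}\one_{\{s>1\}}$ in \eqref{young}. Since $\Phi(s)\le s$, we get
\[
m\iint_{\{n>1\}}n^{m-3}|\nabla n|^2\le C .
\]
Hence $\|\nabla(n-1)_+\|_2^2\le C/m$ and $\|\nabla(n^{(m-1)/2}-1)_+\|_2^2\le Cm$. As $|\{n(t)>1\}|\le C$, the first two bounds in \eqref{u1} follow from \eqref{FK} and $n^{m-1}\le2n+2(n^{(m-1)/2}-1)_+^2$. The third follows by interpolation, because $(Cm)^{1/(m-1)}$ is bounded.

In particular $\|n\|_2\le C$, and the energy identity gives the bound for $u$. Since $g+v\cdot\nabla c\in L^2(Q_T)$ and $c_{m,0}\in H^1$, we may test the oxygen equation with $-\Delta c$. Using $\|\nabla c\|_{L^4}^2\le Cc_B\|\Delta c\|_{L^2}$, we obtain
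\[
\frac12\frac d{dt}\|\nabla c\|_{L^2}^2+\|\Delta c\|_{L^2}^2=\int g\Delta c-\int\nabla v:\nabla c\otimes\nabla c\le C\big(\|n\|_{L^2}+\|\nabla u\|_{L^2}\big)\|\Delta c\|_{L^2}.
\]
This proves \eqref{u2}.

For \eqref{u3}, test the oxygen equation with $c\,\omega$, where $0\le\omega\le1$, $\omega=0$ on $B_R$, $\omega=1$ outside $B_{2R}$ and $|\nabla\omega|\le C/R$. The terms containing $\nabla\omega$ are bounded by $CR^{-1}\iint(c^2|v|+c|\nabla c|)\le C/R$.

The first inequality in \eqref{u4} is \eqref{chain} with $\Phi(n)=P/(m-2)$, for which $\Phi''(n)=mn^{m-3}$. Integrating it and using $\|B\|_2\le C$ gives \eqref{Pbound}. The second inequality follows from $P\le2\min\{n,1\}+(P-2)_+$, the inclusion $\{P>2\}\subset\{n>1\}$ and \eqref{FK}.
\end{proof}

From now on $S=S(x,c)$ and $m\ge d+3$. The bounds \eqref{u1}--\eqref{u3} pass to the solutions $(n_m,c_m,u_m)$. Set $B_m=S(x,c_m)\nabla c_m$.

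\begin{lemma}\label{pres}
Let $0<\tau<T$ and $0\le\eta\in C_c^1((0,T))$. Then $P_m$ is bounded in $L^2(\tau,T;H^1\cap L^1)$, and
\begin{equation}\label{press}
\iint\eta|\nabla P_m|^2\le\iint\eta B_m\cdot\nabla P_m+o(1)\qquad\text{as }m\to\infty .
\end{equation}
Under \eqref{H4} one may take $\tau=0$ and $0\le\eta\in C_c^1([0,T))$.
\end{lemma}

\begin{proof}
For the approximate solutions, \eqref{u4} gives
\begin{equation}\label{eta}
\iint\eta|\nabla P|^2\le\iint\eta B\cdot\nabla P+\frac1{m-2}\Big(\eta(0)\int P(0)+\iint|\eta'|P\Big).
\end{equation}
By \eqref{u1}, $\iint P\le Cm$. So in both cases $\iint\eta|\nabla P|^2\le C_\eta$. Using this on $(0,T+1)$, together with the second part of \eqref{u4}, we bound $P$ in $L^2(\tau,T;H^1\cap L^1)$. This in turn improves the bound on $\iint|\eta'|P$ to $C_\eta$. The last term of \eqref{eta} thus tends to $0$ as $m\to\infty$, uniformly in $\ep$.

Now fix $m$ and let $\ep\to0$. By \eqref{u2}, \eqref{u3} and Lemma \ref{ALS}, $c_\ep\to c_m$ in $L^2H^1$. Hence $B_\ep\to B_m$ in $L^2(Q_T)$. Since $P_\ep\rightharpoonup P_m$ in $L^2(\tau,T;H^1)$, we obtain \eqref{press}.
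\end{proof}

The initial layer is found by comparison with the porous medium equation.

\begin{lemma}\label{layer}
Let $\tilde n_m$ solve $\partial_t\tilde n=\Delta\tilde n^m$ with initial datum $n_{m,0}$. Then, for a.e.\ $t<T$,
\[
\|n_m(t)-\tilde n_m(t)\|_{\dot H^{-1}}\le Ct^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\tilde n$ be the porous medium solution with datum $\min\{n_{m,0},1/\ep\}$, and let $n$ be the approximate density. The difference $y=n-\tilde n$ satisfies $y(0)=0$ and
\[
\partial_ty=\Delta(\ep n+n^m-\tilde n^m)-\nabla\cdot H,\qquad H=n(v+B).
\]
By \eqref{u1} and \eqref{u2}, $\|H\|_2\le\|n\|_{d+2}\|v+B\|_{2+4/d}\le C$. The right-hand side of the equation is the divergence of a field in $L^2(Q_T)$, so $y\in H^1(0,T;\dot H^{-1})$. Since $(n^m-\tilde n^m)y\ge0$,
\[
\frac12\frac d{dt}\|y\|_{\dot H^{-1}}^2\le\ep\int n\tilde n+\|H\|_{L^2}\|y\|_{\dot H^{-1}} .
\]
From $\tilde n\le1/\ep$ and $\|\tilde n(t)\|_{L^1}\le C$ we get $\ep\iint n\tilde n\le\ep\|n\|_2\|\tilde n\|_2\le C\ep^{1/2}$. Hence $\|y(t)\|_{\dot H^{-1}}\le C(t^{1/2}+\ep^{1/4})$. Let $\ep\to0$ and use the $L^1$ contraction in Lemma \ref{mesa}.
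\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\emph{Step 1. Convergence.} By the equations, $\partial_tc_m$ and $\partial_tu_m$ are bounded in $L^1H^{-k}$. Lemmas \ref{uni}, \ref{pres} and \ref{ALS} give a subsequence along which $n_m$, $c_m$ and $u_m$ converge as stated, and $P_m\rightharpoonup P_\infty$ in $L^2(\tau,T;H^1)$. The convergence of $c_m$ is global in space because of \eqref{u3} and \eqref{H3}. Therefore
\[
B_m\to B_\infty:=S(x,c_\infty)\nabla c_\infty\qquad\text{in }L^2(Q_T).
\]
By \eqref{u1} and conservation of mass, $0\le n_\infty\le1$ and $\|n_\infty(t)\|_{L^1}\le\|n_0\|_{L^1}$.

We have the pointwise bounds
\[
(1-n_m)_+P_m\le\frac{2n_m}{m-1},\qquad|n_m^m-P_m|\le|n_m-1|P_m+\frac{P_m}m .
\]
Together with \eqref{u1} and Lemma \ref{pres}, they give
\begin{equation}\label{L1}
|n_m-1|P_m\to0\quad\text{and}\quad n_m^m-P_m\to0\qquad\text{in }L^1((\tau,T)\times\R^d).
\end{equation}
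We can now pass to the limit in Definition \ref{def}. The equations for $c_\infty$ and $u_\infty$ hold with initial data $c_0$ and $u_0$, and the equation for $n_\infty$ holds for $t>0$.

\emph{Step 2. The graph relations.} By \eqref{L1}, $\partial_tn_m$ is bounded in $L^1(\tau,T;H^{-k})$. Lemma \ref{ALS} then gives $n_m\to n_\infty$ in $L^2(\tau,T;H^{-1}_\loc)$. Hence $n_mP_m\to n_\infty P_\infty$ in distributions, and \eqref{L1} yields $(1-n_\infty)P_\infty=0$. Since $\nabla P_\infty=0$ a.e.\ on $\{P_\infty=0\}$, we obtain \eqref{graph}.

\emph{Step 3. The complementarity relation.} The limit equation shows that $\partial_tn_\infty\in L^2(\tau,T;H^{-1})$. Let $\varphi\ge0$ belong to $C_c^\infty(Q_T)$ or to $C_c^\infty((0,T))$, and put $\xi=\varphi P_\infty$. By \eqref{graph}, for small $\lambda$ of either sign,
\[
\iint\big(n_\infty(t+\lambda)-n_\infty(t)\big)\xi(t)=\iint\big(n_\infty(t+\lambda)-1\big)\xi(t)\le0 .
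\]
Dividing by $\lambda$ and letting $\lambda\to0^\pm$ gives $\int_0^T\langle\partial_tn_\infty,\xi\rangle\,dt=0$. Moreover $n_\infty\nabla\xi=\nabla\xi$ and $\iint u_\infty\cdot\nabla\xi=0$. Testing the equation with $\xi$ therefore gives
\[
\iint(\nabla P_\infty-B_\infty)\cdot\nabla(\varphi P_\infty)=0 .
\]
By linearity this proves \eqref{comp}. Taking $\varphi=\varphi(t)$, we also find
\begin{equation}\label{id}
\int|\nabla P_\infty|^2=\int B_\infty\cdot\nabla P_\infty\qquad\text{for a.e.\ }t .
\end{equation}
Thus $\|\nabla P_\infty(t)\|_{L^2}\le C$ by \eqref{u2}. Since $|\{P_\infty(t)>0\}|\le\|n_0\|_{L^1}$, \eqref{FK} gives $P_\infty\in L^\infty(H^1\cap L^1)$.

\emph{Step 4. Strong convergence of the pressure.} By \eqref{press} and \eqref{id},
\[
\limsup_{m\to\infty}\iint\eta|\nabla P_m|^2\le\iint\eta B_\infty\cdot\nabla P_\infty=\iint\eta|\nabla P_\infty|^2 .
\]
As $T$ is arbitrary, $\nabla P_m\to\nabla P_\infty$ in $L^2((\tau,T)\times\R^d)$. Nash's inequality and the bound in $L^2(\tau,T;L^1)$ then give $P_m\to P_\infty$ in the same space. Under \eqref{H4}, the same argument applies with $\tau=0$.

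\emph{Step 5. The initial density.} By \eqref{H3} and Lemma \ref{mesa}, $\tilde n_m\to\mathcal Mn_0$ in $L^1(Q_T)$. Lemma \ref{layer} then yields
\[
\|n_\infty(t)-\mathcal Mn_0\|_{\dot H^{-1}}\le Ct^{1/2}\qquad\text{for a.e.\ }t<T .
\]
By Step 3, all fluxes in the equation for $n_\infty$ belong to $L^2(Q_T)$. Hence its weak formulation holds on $[0,T)$ with initial datum $\mathcal Mn_0$. \qed

\appendix

\section{Proof of Proposition \ref{propapp}}\label{appA}

Extend $f$ to $\R$ by constants, and let $T=1/\ep$. Given $\bar n\in L^2(Q_T)$, we solve three problems in turn.
\begin{itemize}
\item Let $u\in\mathcal W$ be the unique solution of Leray's regularized system \cite{L} with force $-h(\bar n)\nabla\phi\in L^2(Q_T)$. Then $v=J_\ep u\in L^\infty W^{1,\infty}$.
\item Let $c\in\mathcal W$ be the unique solution of $Dc=\Delta c-h(\bar n)f(c)$, whose nonlinearity is globally Lipschitz. Testing with $c_-$ and $(c-c_B)_+$ gives $0\le c\le c_B$. Testing with $c$, and with $\min\{c/\lambda,1\}$ as $\lambda\to0$, gives the bounds on $c$ and $g$ in \eqref{basic}.
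\item Let $n\in\mathcal W$ be the unique solution of the linear, uniformly parabolic equation
\[
Dn=\nabla\cdot\big(a(\min\{\bar n_+,2/\ep\})\nabla n-h(\bar n)S(x,\bar n_+,c)\nabla c\big).
\]
\end{itemize}
Since $h\le1/\ep$ and $\|\nabla c\|_2\le\|c_0\|_{L^2}$, the energy estimate bounds $\|n\|_2$ independently of $\bar n$. So $\bar n\mapsto n$ maps a closed ball of $L^2(Q_T)$ into itself. This ball is closed and convex in the Fr\'echet space $L^2L^2_\loc$. On it, $(n,c,u)$ is bounded in $\mathcal W$, so the image is relatively compact by Lemma \ref{ALS}.

The map is also continuous. If $\bar n_i\to\bar n$ in $L^2L^2_\loc$ within the ball, then every subsequence has a further subsequence along which $\bar n_i$ converges a.e., and $(n_i,c_i,u_i)$ converges weakly in $\mathcal W$, strongly in $L^2L^2_\loc$ and a.e. The limit solves the three problems for $\bar n$, and uniqueness identifies it.

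The Schauder-Tychonoff theorem now gives a fixed point. Since $h$ vanishes outside $(0,2/\ep)$, testing with $n_-$ and $(n-2/\ep)_+$ shows that $0\le n\le2/\ep$. Hence the fixed point solves \eqref{app}. Finally, \eqref{young} with $\Phi''=\lambda^{-1}\one_{(0,\lambda)}$ gives $\int\Phi(n(t))\le\|n_0\|_{L^1}+C\lambda/\ep$. Letting $\lambda\to0$ gives the bound on the mass. \qed

\section{Auxiliary lemmas}\label{appB}

Nash's inequality $\|w\|_{L^2}\le C\|\nabla w\|_{L^2}^{d/(d+2)}\|w\|_{L^1}^{2/(d+2)}$ and H\"older's inequality give, for $w\in H^1(\R^d)$,
\begin{equation}\label{FK}
\|w\|_{L^2}\le C|\{w\ne0\}|^{1/d}\|\nabla w\|_{L^2}.
\end{equation}

\begin{lemma}\label{commutator}
Let $w\in L^2H^1$ and $R_\ell[w]:=v\cdot\nabla J_\ell w-J_\ell(v\cdot\nabla w)$. Then $DJ_\ell w=J_\ell Dw+R_\ell[w]$ and
\[
\|R_\ell[w]\|_1\le\ell\,U\|\nabla w\|_2 .
\]
\end{lemma}

\begin{proof}
The identity is immediate. For the bound, write
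\[
R_\ell[w](x)=\int\rho_\ell(y)\big(v(x)-v(x-y)\big)\cdot\nabla w(x-y)\,dy
\]
and use $\|v-v(\cdot-y)\|_2\le|y|\,\|\nabla v\|_2\le\ell U$ for $|y|\le\ell$.
\end{proof}

\begin{lemma}\label{product}
Suppose that $a_i\to a$ a.e., that $b_i\rightharpoonup b$ in $L^2(Q_T)$, and that $a_ib_i$ is bounded in $L^\sigma(Q_T)$ for some $1<\sigma<\infty$. Then $a_ib_i\rightharpoonup ab$ in $L^\sigma(Q_T)$.
\end{lemma}

\begin{proof}
By Egorov's theorem, $Q_T$ is exhausted, up to a null set, by sets of finite measure on which $a$ is bounded and $a_i\to a$ uniformly. On each of them, every weak limit point of $a_ib_i$ equals $ab$.
\end{proof}

\begin{lemma}[Aubin-Lions-Simon, \cite{S}]\label{ALS}
Let $X_0\subset X_1\subset X_2$ be Banach spaces, the first embedding being compact. A family that is bounded in $L^2(0,T;X_0)$, and whose time derivatives are bounded in $L^1(0,T;X_2)$, is relatively compact in $L^2(0,T;X_1)$.
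\end{lemma}

\begin{lemma}[\cite{V,BBH}]\label{mesa}
For $m>1$ and $0\le n_0\in L^1(\R^d)$, the equation $\partial_t\tilde n=\Delta\tilde n^m$ has a unique strong solution $\tilde n\in C([0,\infty);L^1)$ with datum $n_0$. The solution map is a contraction in $L^1$. If $n_0$ is bounded, then $0\le\tilde n\le\|n_0\|_{L^\infty}$ and $\tilde n^m\in L^2H^1$. For fixed $n_0\in L^1$, $\tilde n(t)\to\mathcal Mn_0$ in $L^1$ as $m\to\infty$, locally uniformly in $t>0$.
\end{lemma}

\begin{thebibliography}{99}\small
\bibitem{AKL} J. Ahn, K. Kang and J. Lee, Global existence in planar chemotaxis-Navier-Stokes systems with signal consumption, arXiv:2612.19571.
\bibitem{BBH} Ph. B\'enilan, L. Boccardo and M. A. Herrero, On the limit of solutions of $u_t=\Delta u^m$ as $m\to\infty$, Rend. Sem. Mat. Univ. Politec. Torino, Fascicolo Speciale (1989).
\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989).
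\bibitem{CK} Y.-S. Chung and K. Kang, Existence of global solutions for a Keller-Segel-fluid equations with nonlinear diffusion, arXiv:1504.02274.
\bibitem{CKY} K. Craig, I. Kim and Y. Yao, Congested aggregation via Newtonian interaction, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{D} N. David, Phenotypic heterogeneity in a model of tumour growth: existence of solutions and incompressible limit, Comm. Partial Differential Equations 48 (2023).
\bibitem{DLM} M. Di Francesco, A. Lorz and P. A. Markowich, Chemotaxis-fluid coupled model for swimming bacteria with nonlinear diffusion: global existence and asymptotic behavior, Discrete Contin. Dyn. Syst. 28 (2010).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{GQ} O. Gil and F. Quir\'os, Boundary layer formation in the transition from the porous media equation to a Hele-Shaw flow, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
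\bibitem{HSW} Q. He, L.-Y. Shou and L. Wu, Hele-Shaw limit of chemotaxis-Navier-Stokes flows, arXiv:2506.11757.
\bibitem{I} S. Ishida, Global existence and boundedness for chemotaxis-Navier-Stokes systems with position-dependent sensitivity in 2D bounded domains, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{L} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934).
\bibitem{LL} J.-G. Liu and A. Lorz, A coupled chemotaxis-fluid model: global existence, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{S} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987).
\bibitem{T} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, Proc. Natl. Acad. Sci. USA 102 (2005).
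\bibitem{V} J. L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, 2007.
\bibitem{W16} M. Winkler, Global weak solutions in a three-dimensional chemotaxis-Navier-Stokes system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem{W22} M. Winkler, Chemotaxis-Stokes interaction with very weak diffusion enhancement: blow-up exclusion via detection of absorption-induced entropy structures involving multiplicative couplings, Adv. Nonlinear Stud. 22 (2022).
\bibitem{ZL} Q. Zhang and Y. Li, Global weak solutions for the three-dimensional chemotaxis-Navier-Stokes system with nonlinear diffusion, arXiv:1501.05171.
\bibitem{Z} J. Zheng, Y. Li, X. Zou, D. Zhang and W. Yan, Global existence to a 3D chemotaxis-Navier-Stokes system with nonlinear diffusion and rotation, arXiv:1706.02022.
\end{thebibliography}

\end{document}
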